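\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\E}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \underline{Step #1}:}

\title{Filtrations of Quadratic Brownian Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

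\begin{abstract}
Let $B$ be an $n$-dimensional Brownian motion started at the origin and let $A$ be a real $n\times n$ matrix. Yor asked in 1979 whether the martingale $\int_0^\cdot\ip{AB}{\ud B}$ always generates the filtration of a Brownian motion, and of which dimension. We prove that it does, for every matrix and indeed for every family of matrices. The dimension is computed by linear algebra, and the generating Brownian motion can be chosen to commute with scaling. We also show that, for $n\geq3$ and $B$ started away from the origin, the projection of $|B|^{2-n}$ on this filtration is a local martingale exactly when $A$ has rank at least two.
\end{abstract}

\maketitle

\section*{Introduction}

Two things can go wrong when a Brownian filtration is shrunk. The smaller filtration need not be Brownian, and the optional projection of a local martingale need not be a local martingale.

F\"ollmer and Protter \cite{FP}, Larsson \cite{La}, and Kardaras and Ruf \cite{KR} study the second phenomenon for scaled Bessel processes. In integer dimensions, the observer in \cite{KR} sees one quadratic form of an $n$-dimensional Brownian motion $B$, namely the sum of the squares of $m$ coordinates. The local martingale property survives precisely when $m\geq2$. The first phenomenon cannot occur there, because a squared Bessel process of positive dimension has the same filtration as the Brownian motion that drives it. For other observations, shrinkage can destroy even the martingale representation property; see \cite{KR2}.

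For general quadratic observations, the nature of the smaller filtration is an old problem. Yor \cite{Yor} asked whether the filtration of $\int_0^\cdot\ip{AB}{\ud B}$ is Brownian for every matrix $A$, and settled the symmetric case; see also \cite[Chapter~V]{RY}. The filtrations of \cite{KR} correspond to orthogonal projections $A$. Auerhan and L\'epingle \cite{AL} treated further classes, including normal matrices, and Malric \cite{Ma90} the case $n=3$. Malric \cite{Ma01} later proved that quotients of the Brownian filtration by groups of isometries are Brownian. To our knowledge, Yor's question has remained open for general $A$. A martingale representation theorem does not by itself answer it, as the examples in \cite{DFST,Ts} show.

In this article we answer the question affirmatively, for all matrices and all families of matrices, and we determine the dimension. We then decide for all these filtrations whether the projection of the scaled Bessel process is a local martingale.

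Several earlier ideas enter the proof. The use of brackets to produce new observable quadratic forms goes back to \cite{Yor}. These forms make up a Jordan algebra; quadratic maps attached to such algebras are studied in \cite{FK} and, from the viewpoint of foliations, in \cite{MR}. The use of coupling to deal with time zero is due to \'Emery and Schachermayer \cite{ES} and Arnaudon \cite{Ar}, and was developed into a general criterion by \'Emery \cite{Em}. Our coupling is a variant of the one of Lindvall and Rogers \cite{LR}.

\section{Main Results}\label{S:main}

Let $B$ be a Brownian motion in $\R^n$ with a deterministic starting point, and let $\G_\cdot$ be its filtration. All filtrations are made right-continuous and complete. For a real $n\times n$ matrix $A$, set
\[
M^A:=\int_0^\cdot\ip{AB_u}{\ud B_u}.
\]
Fix a nonempty family $\A_0$ of such matrices, and let $\F_\cdot$ be the filtration generated by $(M^A)_{A\in\A_0}$. Yor's question concerns the case where $\A_0$ has one element.

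Let $\A$ be the smallest linear space of matrices that contains $\A_0$ and is closed under the operation
\begin{equation}\label{eq:op}
(A,A')\mapsto A^\top A'+A'^\top A.
\end{equation}
With $\A x:=\{Ax: A\in\A\}$, define
\[
k:=\max_{x\in\R^n}\dim\A x,\qquad m:=n-\dim\bigcap_{A\in\A_0}\ker A.
\]
For a single matrix, $m$ is its rank. For a process $Y$ and $c>0$, write $Y^{(c)}_t:=Y_{c^2t}/c$.

\begin{thm}\label{T:1}
Assume that $B_0=0$. Then $\F_\cdot$ is the filtration generated by a $k$-dimensional $\G_\cdot$--Brownian motion $W$. Moreover, one can choose $W=\Phi(B)$ for a measurable map $\Phi$ such that $\Phi(B^{(c)})=W^{(c)}$ almost surely, for each $c>0$.
\end{thm}

\begin{thm}\label{T:2}
Assume that $n\geq3$ and $B_0\neq0$, and let $Z$ be the $\F_\cdot$--optional projection of $|B|^{2-n}$.
\begin{itemize}
\item If $m\geq2$, then $Z$ is a local martingale.
\item If $m\leq1$, then $Z$ is a supermartingale but not a local martingale.
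\end{itemize}
\end{thm}

Section~\ref{S:geom} describes the state space of the observed quadratic forms. Section~\ref{S:proof1} proves Theorem~\ref{T:1} and Section~\ref{S:proof2} proves Theorem~\ref{T:2}.

\begin{rem}
The space $\A$ is obtained from $\A_0$ in at most $n^2$ rounds of \eqref{eq:op}, so $k$ is computable. Here are three examples with $\A_0=\{A\}$ and $A\neq0$.
\begin{itemize}
\item If $A$ is symmetric, then $\A$ is spanned by the powers $A,A^2,\ldots$. Hence $k$ is the number of distinct nonzero eigenvalues, as found in \cite{Yor}.
\item If $A$ is antisymmetric, then $\A$ is spanned by $A$ and $A^2,A^4,\ldots$. Hence $k$ exceeds by one the number of distinct nonzero eigenvalues of $A^\top A$.
\item If $M^A=\sum_{i<n}\int_0^\cdot B^i\,\ud B^{i+1}$, a direct computation shows that $\A$ contains all symmetric matrices supported on the first $n-1$ coordinates. Hence $k=n$.
\end{itemize}
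\end{rem}

\begin{rem}
When $A$ is an orthogonal projection, Theorem~\ref{T:2} recovers the dichotomy of \cite{KR} in integer dimensions. In general, the threshold two refers to the rank $m$ and not to the number of observed Brownian motions. For example, if $\A_0$ consists of all matrices that vanish outside the first column, then $\F_\cdot$ is generated by the $n$-dimensional Brownian motion $\int_0^\cdot\sgn(B^1)\,\ud B$. Nevertheless, $m=1$ and $Z$ is not a local martingale.
\end{rem}

\begin{rem}
\'Emery \cite{Em} shows that a filtration which is Brownian after every positive time, and is immersed in a Brownian filtration, is itself Brownian. Once Section~\ref{S:geom} and Lemma~\ref{L:noise} are available, this offers another route to the first assertion of Theorem~\ref{T:1}. We construct $W$ directly instead, which also yields the second assertion.
\end{rem}

\section{The Observed Quadratic Forms and Their State Space}\label{S:geom}

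Theorem~\ref{T:1} is trivial when $\A=\{0\}$, so we exclude this case until Section~\ref{S:proof2}.

\subsection{Algebraic facts}

Let $\J$ be the space of symmetric matrices in $\A$. It is closed under $(S,T)\mapsto ST+TS$; that is, it is a Jordan algebra. We shall use three consequences.
\begin{itemize}
\item If $S,T\in\J$, then $TST\in\J$. Indeed, $2TST=TS'+S'T-(T^2S+ST^2)$ with $S':=ST+TS$.
\item For $T\in\J$, the map $S\mapsto \e^TS\e^T$ is a linear bijection of $\J$, being the exponential of $S\mapsto TS+ST$.
\item A subspace of $\J$ that is closed under squaring contains the orthogonal projection on the sum of the ranges of its elements. Indeed, if $(S_i)$ is a basis, this projection is a polynomial without constant term in $\sum_iS_i^2$. We call it the \emph{unit} of the subspace.
\end{itemize}

Let $P$ be the unit of $\J$. Every element of $\A$ vanishes on $\bigcap_{A\in\A_0}\ker A$, and $A^\top A\in\J$ for $A\in\A_0$. Hence $P$ has rank $m$. Define $Q:\R^n\to\J$ by
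\[
\tr(SQ(x))=\ip{Sx}{x},\qquad S\in\J.
\]
Then
\begin{equation}\label{eq:Q}
Q(x)=Q(Px),\qquad \tr Q(x)=|Px|^2,\qquad Q(\e^Tx)=\e^TQ(x)\e^T,\quad T\in\J.
\end{equation}
The kernel of the differential of $Q$ at $x$ is $(\J x)^\perp$. By \eqref{eq:op},
\begin{equation}\label{eq:gram}
\ip{Ax}{A'x}\text{ is a linear function of }Q(x),\qquad A,A'\in\A.
\end{equation}
Let $f$ and $g$ be smooth functions of $Q$. Then $\nabla f(x)\in\J x$. Since quadratic forms have constant Laplacian, the chain rule and \eqref{eq:gram} show that $\ip{\nabla f}{\nabla g}$ and $\Delta f$ are again smooth functions of $Q$.

\begin{lem}\label{L:adapted}
The processes $M^A$, $A\in\A$, and $X:=Q(B)$ are $\F_\cdot$--adapted.
\end{lem}

\begin{proof}
For symmetric $S$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\ip{SB_t}{B_t}=\ip{SB_0}{B_0}+2M^S_t+t\tr S.
\end{equation}
If $M^A$ and $M^{A'}$ are adapted, so is the derivative $\ip{AB}{A'B}$ of their bracket. By \eqref{eq:ito}, $M^S$ is then adapted for $S=A^\top A'+A'^\top A$. This proves the first claim, and \eqref{eq:ito} gives the second.
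\end{proof}

\subsection{Singular points}\label{SS:slice}

Set $k_0:=\max_x\dim\J x$. The maximum is attained outside a proper algebraic set, hence on a dense set of full measure.

Fix $x\in\R^n$ and write
\[
j:=\dim\J x,\qquad \N:=(\J x)^\perp,\qquad \J_x:=\{S\in\J:Sx=0\}.
\]
The space $\J_x$ is closed under squaring; let $E$ be its unit. Choose $T_1,\ldots,T_j\in\J$ such that $T_1x,\ldots,T_jx$ are orthonormal, and let $\T$ be their span, so that $\J=\T\oplus\J_x$. By \eqref{eq:gram}, the same $j$, $\J_x$, $E$ and $T_1,\ldots,T_j$ serve for every point with the same value of $Q$.

For $S\in\J_x$ and $T\in\J$ we have $STx=(ST+TS)x$. Thus $S$ preserves $\J x$, hence also $\N$, and
\begin{equation}\label{eq:trace}
\tr(S|_{\N})=\tr S-\sum_{i=1}^j\ip{T_iST_ix}{x},\qquad S\in\J_x.
\end{equation}
The right side depends on $x$ only through $Q(x)$. In particular, so does the integer
\[
\mu(x):=\dim E\N=\tr(E|_\N).
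\]
Note also that $\mu(cx)=\mu(x)$ for $c>0$.

\begin{lem}\label{L:polar}
We have $\mu(x)=0$ if and only if $j=k_0$, and $\mu(x)=1$ implies $j=k_0-1$. The set $\{\mu\geq2\}$ is closed and polar for Brownian motion, and its complement is connected.
\end{lem}

\begin{proof}
The map $\T\times\N\ni(T,v)\mapsto \e^T(x+v)$ is a diffeomorphism near zero. Since $\e^T\J\e^T=\J$, we have $\dim\J\e^Ty=\dim\J y$ for all $y$. For small $v\in\N$, the space $\T(x+v)$ has dimension $j$ and meets $\N$ only in zero, while $\J_x(x+v)=\J_xv\subseteq E\N$. Therefore
\begin{equation}\label{eq:rank}
\dim\J\e^T(x+v)=j+\dim\J_xv
\end{equation}
for small $(T,v)$. Moreover, $\J_xv=\{0\}$ exactly when $Ev=0$. As the value $k_0$ is attained on a dense set, the first sentence of the lemma follows.

By \eqref{eq:rank}, the set $\{y:\dim\J y=j\}$ is, near $x$, a submanifold of codimension $\mu(x)$. Hence $\{\mu\geq2\}$ is covered by countably many submanifolds of codimension at least two, and is polar. If $\mu(x)\leq1$, then each nearby point either has maximal rank or lies on such a submanifold of codimension one. So $\{\mu\leq1\}$ is open. Finally, a closed polar set cannot disconnect $\R^n$.
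\end{proof}

\subsection{Charts}

Assume now that $k_0\geq2$, and put $\ell:=k_0-1$. Then $m\geq2$, and Lemma~\ref{L:polar} shows that $r(x):=|Px|$ is positive on $\{\mu\leq1\}$. Define
\[
q(x):=Q(x)/r(x)^2,\qquad \cS:=q(\{\mu\leq1\}).
\]
The next lemma shows that the only singularities of $Q$ that Brownian motion can reach are folds, like that of $z\mapsto z^2$.

\begin{lem}\label{L:chart}
The set $\cS$ is a connected smooth $\ell$-dimensional submanifold of $\J$, with possibly empty boundary $q(\{\mu=1\})$. Each of its points has a neighbourhood $\U$ in $\cS$ and a map $\kappa:\U\to\R^\ell$ with the following properties.
\begin{enumerate}
\item At an interior point, $\kappa$ is a smooth chart. At a boundary point, $\kappa_\ell\geq0$, the map $(\kappa_1,\ldots,\kappa_{\ell-1},\kappa_\ell^2)$ is a smooth boundary chart, and $\kappa_\ell\circ q$ is locally the absolute value of a smooth function.
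\item On $q^{-1}(\U\setminus\partial\cS)$ we have
\[
r^2\ip{\nabla(\kappa_i\circ q)}{\nabla(\kappa_l\circ q)}=a_{il}(\kappa\circ q),\qquad
r^2\Delta(\kappa_i\circ q)=2b_i(\kappa\circ q),
\]
where $a$ and $b$ are smooth and $a$ is positive definite, up to and including the boundary.
\end{enumerate}
\end{lem}

\begin{proof}
Connectedness follows from Lemma~\ref{L:polar}. Fix $\xi\in\cS$ and $x\in Q^{-1}(\xi)$. Then $r(x)=1$, so we may take $T_1=P$ in \S\ref{SS:slice}. Put $f_i(y):=\ip{T_iy}{y}$ for $i\leq j$. We treat the case $\mu(x)=1$. The case $\mu(x)=0$ is the same argument with the variables $D$, $w$, $z$ and $s$ below omitted.

Let $\nu$ be a unit vector spanning $E\N$, and define
\[
D(y):=|Ey\wedge T_1y\wedge\cdots\wedge T_jy|^2.
\]
This is a Gram determinant, hence a polynomial in $Q(y)$. Use the coordinates $y=\e^T(x+v)$ near $x$, and write $z:=\ip v\nu$. By \eqref{eq:rank}, the wedge product vanishes on $\{z=0\}$, so it equals $z\omega$ for a smooth $\omega$. Since $E(x+z\nu)=z\nu$, we have $|\omega(x)|=1$. Thus $D=w^2$, where $w:=z|\omega|$ is smooth near $x$.

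At $x$, the gradients of $f_1,\ldots,f_j,w$ are $2T_1x,\ldots,2T_jx,\nu$. Hence $(f,w)$ is a submersion near $x$, and it restricts to a local diffeomorphism on the slice $\{\e^T(x+z\nu)\}$. Consequently, $x$ has arbitrarily small neighbourhoods $O$ in which every level set of $(f,w)$ is connected and meets the slice.

At $y\in O$ with $w(y)\neq0$, these $j+1=k_0$ gradients lie in $\J y$, and therefore span it. So $Q$ is constant on the level sets with $w\neq0$ and, by continuity, on all of them. It follows that every value of $Q$ on $O$ is taken on the slice. There, \eqref{eq:Q} and $\nu\perp\J x$ give
\[
Q(\e^T(x+z\nu))=\Psi(T,z^2),\qquad\text{where }\Psi(T,s):=\e^T(\xi+sQ(\nu))\e^T.
\]
For $S\in\J$, we have $ESE\in\J_x$ and $\tr(SQ(\nu))=\tr(ESE|_\N)$. By \eqref{eq:trace}, $Q(\nu)$ is determined by $\xi$. Thus \emph{$\Psi$ is the same for all $x\in Q^{-1}(\xi)$}, as are $f$ and $D$.

By \eqref{eq:Q}, $Q$ factors through $P$ and is proper on the range of $P$. Hence finitely many of the sets $O$ cover the preimage, in that range, of a neighbourhood of $\xi$. We conclude that $\Psi$ maps each small neighbourhood of zero in $\T\times[0,\infty)$ onto a neighbourhood of $\xi$ in $Q(\R^n)$, on which $\mu\leq1$.

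Regard $f$ and $D$ as polynomials on $\J$. Then $D(\Psi(T,0))=0$ and $D(\Psi(0,s))=s+o(s)$, and $T\mapsto f(\Psi(T,0))$ has invertible differential at zero. Thus $(f,D)\circ\Psi$ is a local diffeomorphism. Near $\xi$, the set $Q(\R^n)$ is therefore a manifold with coordinates $(f,D)$ and boundary $\{D=0\}$, and $\cS$ is its slice $\{f_1=1\}$. Put $\kappa:=(f_2,\ldots,f_j,\sqrt D)$. On each $O$,
\[
\kappa\circ q=\big(f_2/r^2,\ldots,f_j/r^2,|w|/r^{j+1}\big).
\]
This proves (1).

The left sides in (2) are functions of $Q$, by the observation following \eqref{eq:gram}. They are homogeneous of degree zero, so they are functions of $\kappa\circ q$. Replacing $|w|$ by $w$ in the last display gives a smooth submersion near $x$. Evaluating $a$ and $b$ along a smooth local section of this submersion, on the side $w\geq0$, shows that they are smooth up to the boundary and that $a$ is positive definite there.
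\end{proof}

\section{Proof of Theorem~\ref{T:1}}\label{S:proof1}

\subsection{Three lemmas on the angular process}

We continue to assume that $k_0\geq2$. Let $\Sigma$ be the unit sphere in the range of $P$, and let $U$ denote a Brownian motion on $\Sigma$. If $\varphi$ is a homogeneous polynomial of degree $p\geq1$ on $\J$, then $\Delta(\varphi\circ Q)$ is a homogeneous polynomial of degree $p-1$ in $Q$. So one half of the spherical Laplacian induces an operator $\mathcal L$ on the polynomial functions on $Q(\Sigma)$, and $\mathcal L$ does not raise degrees.

An \emph{angular process} in a filtration $\cH_\cdot$ is a continuous adapted process $\Theta$ in $Q(\Sigma)$, with $\Theta_0\in\cS$, such that
\[
\varphi(\Theta)-\int_0^\cdot\mathcal L\varphi(\Theta_s)\,\ud s
\]
is a martingale for every polynomial $\varphi$. This property is stable under concatenation at stopping times. It implies $\E[\varphi(\Theta_{s+u})\mid\cH_s]=\e^{u\mathcal L}\varphi(\Theta_s)$, the exponential being taken in a finite-dimensional space. Since $Q(\Sigma)$ is compact, $\Theta$ is Markov in $\cH_\cdot$, with the same transition function as $Q(U)$. In particular, martingales in the filtration of $\Theta$ are $\cH_\cdot$--martingales. By Lemma~\ref{L:polar}, $\Theta$ never leaves $\cS$.

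\begin{lem}\label{L:noise}
To each angular process $\Theta$ in $\cH_\cdot$ one can attach an $\ell$-dimensional $\cH_\cdot$--Brownian motion $V$, called its \emph{noise}, such that $\Theta$ and $(\Theta_0,V)$ generate the same filtration. Conversely, every $\cH_0$--measurable point of $\cS$ and every $\ell$-dimensional $\cH_\cdot$--Brownian motion are the initial value and the noise of an angular process.
\end{lem}

\begin{proof}
Take a chart from Lemma~\ref{L:chart} and put $\sigma:=a^{1/2}$. While $Q(U)$ is in $\U$, the formulas of It\^o and Tanaka show that $Y:=\kappa(Q(U))$ satisfies
\begin{equation}\label{eq:sde}
\ud Y=\sigma(Y)\,\ud V+b(Y)\,\ud s+e_\ell\,\ud L.
\end{equation}
Here $V$ is a Brownian motion, $e_\ell$ is the last coordinate vector, and $L$ is continuous, nondecreasing, and grows only on the boundary. In an interior chart, $L$ is absent. No time is spent on the boundary, so there $\ud L=\mathbf 1_{\{Y^\ell=0\}}\ud Y^\ell$. Hence the increments of $V$ are determined by $Y$. By the discussion preceding the lemma, \eqref{eq:sde} then holds for every angular process, with $V$ a Brownian motion in $\cH_\cdot$.

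Equation \eqref{eq:sde} has locally Lipschitz coefficients and, in a boundary chart, normal reflection in a half-space. It has a pathwise unique strong solution up to the exit from any relatively compact part of the chart; see \cite[Section~IV.7]{IW}.

Cover $\cS$ by countably many open sets $\U_p''\Subset\U_p'\Subset\U_p$, where each $\U_p$ carries a chart. Start with the first $p$ such that $\Theta_0\in\U''_p$, use \eqref{eq:sde} until $\Theta$ leaves $\U_p'$, and repeat. A continuous path in $\cS$ requires finitely many switches in bounded time. Concatenating the increments of $V$ defines the noise, and strong solvability at each stage recovers $\Theta$ from $(\Theta_0,V)$.

For the converse, solve the same equations successively with the given Brownian motion. By uniqueness in law at each stage, the switching times tend to infinity. It\^o's formula shows that the result is an angular process. The reflection term drops out because polynomials are smooth functions of $(\kappa_1,\ldots,\kappa_{\ell-1},\kappa_\ell^2)$.
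\end{proof}

Next we need a coupling in which each of the two processes determines the other. Let $\sigma$ and $b$ be smooth on $\R^\ell$, with $\sigma$ symmetric and positive definite. For $y\neq y'$, define
\[
u:=\frac{y-y'}{|y-y'|},\qquad
v:=\frac{\sigma(y)^{-1}u}{|\sigma(y)^{-1}u|},\qquad
v':=\frac{\sigma(y')^{-1}u}{|\sigma(y')^{-1}u|}.
\]
Both $v$ and $v'$ have positive inner product with $u$, so $v+v'\neq0$. Let $\Gamma(y,y')$ be the orthogonal reflection in the hyperplane $(v+v')^\perp$. It is smooth off the diagonal and satisfies $\Gamma^2=I$ and $\Gamma v=-v'$. Consider the system
\begin{equation}\label{eq:couple}
\begin{aligned}
\ud Y&=\sigma(Y)\,\ud V+b(Y)\,\ud s,\\
\ud Y'&=\sigma(Y')\Gamma(Y,Y')\,\ud V+b(Y')\,\ud s.
\end{aligned}
\end{equation}

\begin{lem}\label{L:mirror}
There is $\delta>0$ such that, for any distinct starting points in the unit ball, the following event has probability at least $\delta$: the processes $Y$ and $Y'$ meet before time $1$ and before either leaves the ball of radius $3$.
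\end{lem}

\begin{proof}
All estimates refer to the ball of radius $3$. Put $\rho:=|Y-Y'|$. Since $|v-v'|=O(\rho)$,
\[
\sigma(Y)-\sigma(Y')\Gamma=2\sigma(Y)vv^\top+O(\rho)=\frac{2uv^\top}{|\sigma(Y)^{-1}u|}+O(\rho).
\]
The noise of $Y-Y'$ orthogonal to $u$ is thus $O(\rho)$. By It\^o's formula, while $\rho$ is small, it has bounded drift and a diffusion coefficient bounded away from zero and infinity.

Suppose that both processes start in the ball of radius $2$ with $\rho\leq\varepsilon$. Over a time interval of length $\varepsilon$, the drift of $\rho$ contributes $O(\varepsilon)$. Its martingale part is a time-changed Brownian motion, whose fluctuations are of order $\sqrt\varepsilon$. Hence we can fix $\varepsilon<1/2$ so small that, with probability at least $1/2$, the processes meet by time $\varepsilon$ without leaving the ball of radius $3$.

It remains to bring them within distance $\varepsilon$. Let $c>0$ be a lower bound for the eigenvalues of $\sigma$. For large $h$, change the measure so that $V$ acquires the drift $-hv$ until time $1/(ch)$, or until the system is stopped. Then $Y$ and $Y'$ acquire the drifts
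\[
-hu/|\sigma(Y)^{-1}u|\qquad\text{and}\qquad hu/|\sigma(Y')^{-1}u|.
\]
These move the two points towards each other along the segment joining them, each with speed at least $ch$.

After rescaling time by $h$, the other terms in \eqref{eq:couple} are of order $h^{-1/2}$, and the added vector field is Lipschitz on $\{\rho\geq\varepsilon/2\}$. By Gronwall's lemma we can fix $h$, independently of the starting points, such that with new probability at least $1/2$ the processes come within distance $\varepsilon$ by time $1/2$, inside the ball of radius $2$. The Girsanov density has second moment at most $\e^{h/c}$. By the Cauchy--Schwarz inequality, the original probability of this event is at least $\e^{-h/c}/4$. The strong Markov property concludes the proof.
\end{proof}

\begin{lem}\label{L:forget}
Let $\Theta=Q(U)$, where $U_0$ is uniform on $\Sigma$. There are an $\ell$-dimensional Brownian motion $V$ in the filtration of $\Theta$, a continuous process $\Xi$, and an almost surely finite time $\zeta$ such that:
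\begin{enumerate}
\item $\Theta$ is adapted to the filtration generated by $(\Theta_0,V)$;
\item $\Xi$ is adapted to the filtration generated by $V$ alone;
\item $\Theta_s=\Xi_s$ for all $s\geq\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
The interior $\cS^\circ$ of $\cS$ is a connected manifold, so any two of its points lie in a common chart diffeomorphic to $\R^\ell$. Choose a sequence of such charts so that every pair of points lies in the open unit ball of one of them. In each of these charts, an angular process satisfies \eqref{eq:sde} without reflection and with smooth coefficients, $\sigma$ being symmetric and positive definite.

We construct an angular process $\Xi$ in the filtration of $\Theta$, started at a fixed point of $\cS^\circ$. Suppose that it has been built up to an integer time $i$. Then $\Theta_i,\Xi_i\in\cS^\circ$ almost surely. If they are equal, set $\Xi=\Theta$ from then on. Otherwise, take the first chart whose open unit ball contains both points. In this chart, let $Y$ represent $\Theta$, and define the representative $Y'$ of $\Xi$ by \eqref{eq:couple}. Stop when the two meet, when one leaves the ball of radius $3$, or at time $i+1$. If they have met, set $\Xi=\Theta$ from then on. If not, use Lemma~\ref{L:noise} to continue $\Xi$ until time $i+1$ with the same noise as $\Theta$, both processes being restarted at that stopping time.

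Each stage can be reversed. In \eqref{eq:couple}, the process $Y'$ determines $V':=\int\Gamma\,\ud V$. Since $\Gamma^2=I$, we have
\[
\ud Y=\sigma(Y)\Gamma(Y,Y')\,\ud V'+b(Y)\,\ud s.
\]
So $(Y,Y')$ solves an equation driven by $V'$ with coefficients that are locally Lipschitz off the diagonal. In the other stages, the two processes have the same noise or coincide. Hence $\Theta$ is adapted to the filtration of $(\Theta_0,\Xi)$. Now let $V$ denote the noise of $\Xi$. As $\Xi_0$ is deterministic, Lemma~\ref{L:noise} gives (1) and (2).

For (3), fix $\eta>0$. The spherical heat kernel is bounded uniformly over times at least one. So there is a compact $K\subseteq\cS^\circ$ with $\P[(\Theta_i,\Xi_i)\in K^2]\geq1-\eta$ for all $i$. With probability at least $1-\eta$, the pair then lies in $K^2$ at infinitely many integer times. Pairs in $K^2$ use only finitely many charts. By Lemma~\ref{L:mirror}, the conditional probability of success at each such time is bounded below. The conditional Borel--Cantelli lemma shows that the processes eventually coincide with probability at least $1-\eta$. Since $\eta$ is arbitrary, (3) follows.
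\end{proof}

\subsection{Construction of the Brownian motion}

Let $B_0=0$, and let $\F^X_\cdot$ be the filtration of $X=Q(B)$. Steps 1--4 show that $\F^X_\cdot$ is generated by a $k_0$-dimensional Brownian motion $W^X$. Step 5 supplies the remaining $k-k_0$ components.

\step1 Put $R:=|PB|$ and $\beta:=\int_0^\cdot\ip{PB}{\ud B}/R$. Then $\beta$ is a Brownian motion and
\[
R_t^2=mt+2\int_0^tR_u\,\ud\beta_u.
\]
This equation has a unique strong solution \cite[Section~XI.1]{RY}, so $R$ and $\beta$ generate the same filtration. If $k_0=1$, every vector in the range of $P$ is an eigenvector of every $S\in\J$. Then $\J=\R P$, and we take $W^X:=\beta$.

In Steps 2--4 we assume that $k_0\geq2$, so that $m\geq2$. We use the skew product of Brownian motion started at the origin \cite[Sections~7.15--7.16]{IM}:
\[
PB_t=R_tU_{C_t},\qquad C_t:=\int_1^t\frac{\ud u}{R_u^2},\qquad t>0,
\]
where $(U_s)_{s\in\R}$ is a stationary Brownian motion on $\Sigma$, independent of $R$. With $\Theta:=Q(U)$, we have $X_t=R_t^2\Theta_{C_t}$.

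\step2 Call $t>0$ a \emph{marker} if the process $R_u/\sqrt u$ completes a downcrossing of $[1,2]$ at time $t$. That is, $R_t=\sqrt t$, and there is $s\in(0,t)$ such that $R_s=2\sqrt s$ and $R_u>\sqrt u$ on $[s,t)$. By continuity, the markers form a locally finite subset of $(0,\infty)$. For a marker $\tau$, let $\tau'$ be the next one.

We claim that, for all $\varepsilon,\lambda>0$, almost surely there is a marker $\tau$ with
\begin{equation}\label{eq:gap}
\tau'<\varepsilon\qquad\text{and}\qquad C_{\tau'}-C_\tau>\lambda.
\end{equation}
This event has positive probability. Indeed, between two downcrossings, $R_u/\sqrt u$ can stay below $2$ for an arbitrarily long stretch of logarithmic time. By scaling, the probability does not depend on $\varepsilon$. As $\varepsilon\downarrow0$, the events decrease to an event in the germ $\sigma$-field of $B$. Blumenthal's zero-one law proves the claim. In particular, markers accumulate at zero.

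\step3 Fix measurable non-anticipating functionals such that, in Lemma~\ref{L:forget},
\[
V=F_1(\Theta),\qquad \Theta=F_2(\Theta_0,V),\qquad \Xi=F_3(V).
\]
For each marker $\tau$, put $\Theta^\tau:=(\Theta_{C_\tau+s})_{s\geq0}$ and $V^\tau:=F_1(\Theta^\tau)$. Given $R$, the markers and the clock $C$ are deterministic, and each $\Theta^\tau$ has the law considered in Lemma~\ref{L:forget}. Define the increments of an $\ell$-dimensional process $W^\circ$ by
\begin{equation}\label{eq:W}
\ud W^\circ_t:=R_t\,\ud\big(V^\tau_{C_t-C_\tau}\big),\qquad \tau\leq t<\tau'.
\end{equation}

Given $R$, the Markov property of $\Theta$ shows that these are martingale increments with bracket $I\,\ud t$. Hence $W^\circ$ extends to a Brownian motion started at zero and independent of $R$. Thus $W^X:=(\beta,W^\circ)$ is a $k_0$-dimensional Brownian motion. It is $\F^X_\cdot$--adapted, because \eqref{eq:W} uses only past values of $R$ and $X/R^2$, and the integral is a limit in probability of Riemann sums.

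\step4 We show that $X$ is adapted to the filtration $\cH_\cdot$ of $W^X$. By Step 1, $R$ is adapted to $\cH_\cdot$. By \eqref{eq:W}, the paths $(V^\tau_{C_u-C_\tau})_{\tau\leq u\leq\tau'\wedge t}$, for markers $\tau<t$, are $\cH_t$--measurable.

Fix $t,\lambda>0$. Let $\tau$ be the last marker satisfying \eqref{eq:gap} with $\varepsilon=t$. It is determined by $(R_u)_{u\leq t}$. The random variable
\[
\theta:=F_3(V^\tau)_{C_{\tau'}-C_\tau}
\]
is $\cH_t$--measurable. Conditioning on $R$ and using Lemma~\ref{L:forget}(3), we get
\[
\P[\Theta_{C_{\tau'}}=\theta]\geq\P[\zeta\leq\lambda].
\]
There are finitely many markers in $[\tau',t]$. Applying $F_2$ successively between them recovers $\Theta_{C_t}$ from $\Theta_{C_{\tau'}}$ and $\cH_t$--measurable data. Perform the same operations starting from $\theta$. The result is $\cH_t$--measurable and equals $\Theta_{C_t}$ with probability at least $\P[\zeta\leq\lambda]$. Letting $\lambda\uparrow\infty$ shows that $\Theta_{C_t}$, and hence $X_t$, is $\cH_t$--measurable. Therefore $\F^X_\cdot=\cH_\cdot$.

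\step5 Choose $A_1,\ldots,A_k\in\A$, the first $k_0$ of them in $\J$, such that $A_1x,\ldots,A_kx$ are linearly independent for one $x$. They then form a basis of $\A x$ for almost every $x$. Let $g_1(x),\ldots,g_k(x)$ be its Gram--Schmidt orthonormalisation. By \eqref{eq:gram}, the coefficients expressing $g_i(x)$ in terms of $A_1x,\ldots,A_ix$ are functions of $Q(x)$. So is $\ip{Ax}{g_i(x)}$ for each $A\in\A$. Define
\[
\widehat W^i:=\int_0^\cdot\ip{g_i(B_u)}{\ud B_u},\qquad i\leq k.
\]
This is a $k$-dimensional $\G_\cdot$--Brownian motion. By Lemma~\ref{L:adapted}, it is $\F_\cdot$--adapted. By \eqref{eq:ito}, its first $k_0$ components $\widehat W'$ are $\F^X_\cdot$--adapted. Let $\widehat W''$ denote the other components. Since
\[
M^A=\sum_{i=1}^k\int_0^\cdot\ip{AB_u}{g_i(B_u)}\,\ud\widehat W^i_u,\qquad A\in\A,
\]
the filtration $\F_\cdot$ is generated by $X$ and $\widehat W''$. It is therefore generated by $W:=(W^X,\widehat W'')$.

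The process $\widehat W'$ is a $k_0$-dimensional Brownian motion in the filtration of $W^X$. Martingale representation gives $\widehat W'=\int_0^\cdot H\,\ud W^X$ for a predictable process $H$ of orthogonal $k_0\times k_0$ matrices. Hence $W^X=\int_0^\cdot H^\top\ud\widehat W'$, and L\'evy's characterisation shows that $W$ is a $\G_\cdot$--Brownian motion.

Finally, replace $B$ by $B^{(c)}$. Then $R$ and $\beta$ become $R^{(c)}$ and $\beta^{(c)}$, and the markers are divided by $c^2$. The corresponding clock increments and the processes $\Theta^\tau$ and $V^\tau$ do not change. By \eqref{eq:W}, $W^\circ$ becomes $(W^\circ)^{(c)}$. The $g_i$ are homogeneous of degree zero, so $\widehat W$ becomes $\widehat W^{(c)}$. This completes the proof of Theorem~\ref{T:1}. \qed

\section{Proof of Theorem~\ref{T:2}}\label{S:proof2}

The process $|B|^{2-n}$ is a positive continuous local martingale. Its projection $Z$ is thus a right-continuous supermartingale. Let $K$ be the nondecreasing process in the Doob--Meyer decomposition of $Z$.

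\subsection{The case $m\geq2$}

We localise as in \cite{FP,KR}. By Lemma~\ref{L:adapted}, $|PB|$ is $\F_\cdot$--adapted, and it has no zeros at positive times. For $\varepsilon>0$, the $\F_\cdot$ stopping times
\[
\tau_i:=(\varepsilon+i)\wedge\inf\{t\geq\varepsilon:|PB_t|\leq1/i\}
\]
therefore increase to infinity. On $[\varepsilon,\tau_i]$, the process $|B|^{2-n}$ is bounded by the integrable random variable $i^{n-2}\vee|B_\varepsilon|^{2-n}$. Hence
\[
\E[K_{\tau_i}-K_\varepsilon]\leq\E[Z_\varepsilon-Z_{\tau_i}]=0.
\]
So $K$ is constant on $(0,\infty)$, and it vanishes by right-continuity.

\subsection{The case $m\leq1$}

After a rotation, every $A\in\A_0$ vanishes outside its first column. Put $\widehat B^i:=\int_0^\cdot\sgn(B^1)\,\ud B^i$ for $i\geq2$. These processes form a Brownian motion independent of $B^1$, and every $M^A$ is measurable with respect to
\[
\cH:=\sigma\big(|B^1|,\widehat B^2,\ldots,\widehat B^n\big).
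\]
Let $B'$ be obtained from $B$ by resampling the signs of the excursions of $B^1$ after its first zero, keeping $|B^1|$ and the $\widehat B^i$ fixed. Given $\cH$, the processes $B$ and $B'$ are independent and identically distributed.

Let $T_+$ and $T_-$ be the amounts of time in $[0,1]$ during which the signs of their first coordinates agree and disagree, respectively. Define
\[
\gamma:=\E\big[(T_+T_-)^{-(n-1)/2}\,\big|\,|B^1|\big].
\]
This random variable depends only on $(|B^1_t|)_{t\leq1}$.

We claim that $\gamma<\infty$ almost surely on the event that $B^1$ vanishes before time $1$. Let $l_1\geq l_2\geq\cdots$ be the lengths of the excursions completed by time $1$. On that event, $i^2l_i$ has a positive limit; see \cite[Section~XII.2]{RY}. With conditional probability $1-2^{1-i}$, both agreement and disagreement occur among the $i$ longest excursions, and then $T_+T_-\geq l_i/2$. The claim follows. Fix $c<\infty$ such that the event $G:=\{\gamma\leq c\}\in\G_1$ has positive probability.

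Let $p_\varepsilon$ and $\phi_\varepsilon$ be the heat kernels at time $\varepsilon$ on $\R^n$ and $\R$, respectively, and set
\[
J_\varepsilon:=\mathbf 1_G\int_1^2p_\varepsilon(B_s)\,\ud s.
\]
The Markov property and Fatou's lemma give
\begin{equation}\label{eq:first}
\liminf_{\varepsilon\downarrow0}\E[J_\varepsilon]\geq\E\Big[\mathbf 1_G\int_0^1p_s(B_1)\,\ud s\Big]>0.
\end{equation}

Fix $s,t\in[1,2]$, and condition on the first coordinates of $B$ and $B'$. The pairs $(B^i_s,B'^i_t)$, $i\geq2$, are then independent and Gaussian. Their covariance matrix dominates the one for $s=t=1$, whose determinant is $1-(T_+-T_-)^2=4T_+T_-$. So each pair has a density bounded by $(T_+T_-)^{-1/2}$. Consequently,
\begin{equation}\label{eq:second}
\begin{aligned}
\E\big[\E[J_\varepsilon\mid\cH]^2\big]
&=\E\Big[\mathbf 1_G\int_1^2\!\!\int_1^2p_\varepsilon(B_s)p_\varepsilon(B'_t)\,\ud s\,\ud t\Big]\\
&\leq c\,\E\Big[\Big(\int_1^2\phi_\varepsilon(B^1_s)\,\ud s\Big)^2\Big]\leq c.
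\end{aligned}
\end{equation}
The last inequality uses the bound $(2\pi u)^{-1/2}$ on the one-dimensional heat kernel at time $u$.

Suppose now that $Z$ is a local martingale, reduced by bounded $\F_\cdot$ stopping times $\tau_i\uparrow\infty$. As $\varepsilon\downarrow0$, the potential $h_\varepsilon:=\int_\varepsilon^\infty p_s\,\ud s$ of $p_\varepsilon$ increases to $c_n|\cdot|^{2-n}$, for a constant $c_n>0$. Hence
\[
\E\int_0^{\tau_i}p_\varepsilon(B_s)\,\ud s=h_\varepsilon(B_0)-\E[h_\varepsilon(B_{\tau_i})]\longrightarrow c_n\big(Z_0-\E[Z_{\tau_i}]\big)=0.
\]
Since $\{\tau_i<2\}\in\cH$ up to null sets, the Cauchy--Schwarz inequality and \eqref{eq:second} give
\[
\E[J_\varepsilon]\leq\E\int_0^{\tau_i}p_\varepsilon(B_s)\,\ud s+\big(c\,\P[\tau_i<2]\big)^{1/2}.
\]
Letting first $\varepsilon\downarrow0$ and then $i\uparrow\infty$ contradicts \eqref{eq:first}. Thus $Z$ is not a local martingale. \qed

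\end{document}
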